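\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bCx}{\mathbb{C}^\times}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scJ}{\mathcal{J}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\title{Global windows and discriminant coamoebas}
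\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compatibility of window equivalences between the geometric invariant theory quotients of a Calabi--Yau representation of a torus of any rank. We prove that they are independent of the path on equivariant Grothendieck groups if and only if a certain zonotope contains the largest possible number of lattice points, if and only if the $B$-field avoids the closed coamoeba of the discriminant. It follows that the magic window theorem characterizes quasi-symmetric representations even when arbitrary complexes are allowed, and that the closed coamoeba is a union of prisms over two-dimensional ones.
\end{abstract}

\section{Introduction}

This paper is concerned with the relation among
\begin{itemize}
 \item derived equivalences coming from wall-crossings,
 \item lattice points in zonotopes, and
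 \item coamoebas of discriminants
\end{itemize}
for toric Calabi--Yau stacks.

Let $T$ be a torus of rank $r \ge 2$ with character lattice $\Lambda$, and $V = \bC^n$ be a representation whose weights $\beta_1, \dots, \beta_n$ generate $\Lambda$ and satisfy $\sum_i \beta_i = 0$. We regard $T$ as a subgroup of $G = (\bCx)^n$. Each chamber $C \subset \Lambda_\bR$ of stability parameters gives a toric Calabi--Yau stack $X_C = [V_C^\sst/T]$. The rank $\nu$ of its Grothendieck group does not depend on $C$.

The grade restriction rule of Herbst, Hori and Page \cite{HHP} attaches to a generic $B \in \Lambda_\bR$, called a $B$-field, a \emph{window} for each wall. It gives a derived equivalence between the stacks on the two sides of the wall \cite{Segal, HL, BFK}. We say that $B$ \emph{admits a global window} if, for some chamber $C$, every object of $D^b(X_C)$ is isomorphic to the restriction of an object of $D^b([V/T])$ which obeys the rule at all walls simultaneously. The line bundles obeying all the rules are those whose weights lie in the zonotope
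$$
 \nabla_B = B + \sum_{i=1}^n \left[ -\tfrac14, \tfrac14 \right] \beta_i .
$$
The representation $V$ is \emph{quasi-symmetric} if the weights on each line through the origin add up to zero. In this case, the magic window theorem of Halpern-Leistner and Sam \cite{HLS}, based on the work of \v{S}penko and Van den Bergh \cite{SVdB}, shows that these line bundles generate a global window. They are too few in general. This leaves open whether complexes can make up for the missing line bundles, since a complex may obey the rules although its terms do not.

On the mirror side, let $v_1, \dots, v_n$ be the Gale dual of the weights, and $P$ be their convex hull. The \emph{discriminant} $\Delta \subset \Lambda \otimes \bCx$ consists of the points $\sum_i \beta_i \otimes a_i$ with $a \in (\bCx)^n$ such that $\sum_{v_i \in Q} a_i x^{v_i}$ has a critical point on the torus for some non-empty face $Q$ of $P$. When the $v_i$ are distinct, this is the zero locus of the reduced principal $A$-determinant \cite{GKZ}. Its \emph{closed coamoeba} is
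$$
 \scA(V) = \overline{\Arg(\Delta)} \subset \Lambda_\bR/\Lambda,
$$
where $\Arg$ is the argument divided by $2\pi$.

A \emph{flat} is a subspace $F \subset \Lambda_\bR$ spanned by weights. The images in $\Lambda/(\Lambda \cap F)$ of the weights outside of $F$ define a representation $V/F$ of the same kind as $V$, whose rank is the codimension of $F$. We write $\pi_F$ for the projection along $F$. Consider the following four conditions on a generic $B$:
\begin{itemize}
 \item[(\textbf{K})] The composite of the window equivalences along any closed path of chambers acts trivially on the $G$-equivariant Grothendieck group.
 \item[(\textbf{N})] The zonotope $\nabla_B$ contains exactly $\nu$ lattice points.
 \item[(\textbf{R})] The pair $(V/F, \pi_F(B))$ satisfies (\textbf{N}) for every flat $F$ of codimension two.
 \item[(\textbf{C})] The class of $B$ does not belong to $\scA(V)$.
\end{itemize}
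Our main theorem says that they single out the same $B$-fields:

\begin{theorem} \label{th:main}
The conditions \textup{(\textbf{K})}, \textup{(\textbf{N})}, \textup{(\textbf{R})} and \textup{(\textbf{C})} are equivalent for any generic $B$.
\end{theorem}

This gives a converse to the magic window theorem:

\begin{corollary} \label{cr:window}
If $B$ admits a global window, then it satisfies the conditions in Theorem \ref{th:main}. Every generic $B$ admits a global window if and only if $V$ is quasi-symmetric.
\end{corollary}

We will also see that no $B$-field admits a global window for the cone over $\bP^1 \times \bP^1 \times \bP^1$. Note that (\textbf{K}) is a condition on Grothendieck groups. We do not prove that (\textbf{N}) forces the line bundles in $\nabla_B$ to generate $D^b(X_C)$, so that the converse to the first statement of Corollary \ref{cr:window} is obtained only at this level.

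Theorem \ref{th:main} also determines the closed coamoeba in every rank:

\begin{corollary} \label{cr:coamoeba}
The complement of $\scA(V)$ consists of the classes of generic $B$ such that $|\nabla_B \cap \Lambda| = \nu$. In particular, $\scA(V)$ is a finite union of polytopes, and one has
$$
 \scA(V) = \bigcup_{\operatorname{codim} F = 2} \pi_F^{-1} \bigl( \scA(V/F) \bigr).
$$
\end{corollary}

For $r = 2$, the relation between the coamoeba and the zonotope is due to Nilsson and Passare \cite{NP}, and a homological proof is given by Passare and Sottile \cite{PS}. Nisse and Sottile \cite{NS} study the higher rank case through the phase limit set, and find prisms over two-dimensional coamoebas in it when $r = 3$. Corollary \ref{cr:coamoeba} shows that such prisms account for the whole of $\scA(V)$. Lattice points in $\nabla_B$ are known to give independent Mellin--Barnes integrals \cite{Beukers, BFP} and components of the complement of a lopsided coamoeba \cite{FJ}, and our proof of (\textbf{N}) $\Rightarrow$ (\textbf{C}) uses these ideas. The main new step is the equivalence of (\textbf{K}), (\textbf{N}) and (\textbf{R}). It treats a wall-crossing as an interpolation problem on fixed points, in the spirit of \cite{BH, Okounkov}, and solves all of these problems at once by a vanishing theorem on an auxiliary toric variety. For other aspects of the failure of quasi-symmetry and of toric windows, see \cite{Kite} and \cite{FSS}.

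The sections are arranged in the following way: In Section \ref{sc:chambers}, we fix notation for chambers and windows. In Section \ref{sc:fixed}, we describe the action of a wall-crossing on fixed points. In Section \ref{sc:extension}, we prove an extension theorem, which gives (\textbf{K}) $\Leftrightarrow$ (\textbf{N}). In Section \ref{sc:reduction}, we prove (\textbf{N}) $\Leftrightarrow$ (\textbf{R}). In Section \ref{sc:coamoeba}, we parametrize the closed coamoeba. The implications (\textbf{C}) $\Rightarrow$ (\textbf{R}) and (\textbf{N}) $\Rightarrow$ (\textbf{C}) are proved in Sections \ref{sc:rank_two} and \ref{sc:singular}. In Section \ref{sc:global}, we deduce Corollary \ref{cr:window}.

\section{Chambers and windows} \label{sc:chambers}

The constructions in this and the next two sections make sense also for $r = 1$, and will be applied to the representations $V/F$. We refer to \cite[Chapters 14 and 15]{CLS} for secondary fans.

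Put $M = \ker(\bZ^n \to \Lambda)$, $N = M^\vee$ and $d = n - r$. The Gale dual vector $v_i \in N$ is the $i$-th coordinate function on $M$. It takes the value one on $(1, \dots, 1) \in M$, so that $P$ is a lattice polytope of dimension $d-1$. Linear relations among the $v_i$ are exactly the vectors $(\la y, \beta_i \ra)_i$ for $y \in \Lambda^\vee_\bC$.

A point $x \in V$ is semistable for $\theta \in \Lambda_\bR$ if and only if $\theta \in \Cone(\beta_i \mid x_i \ne 0)$. This divides $\Lambda_\bR$ into the cones of a complete fan. Cones of codimension zero and one are called \emph{chambers} and \emph{walls}. For a chamber $C$, put
$$
 \scJ_C = \{ J \subset \{1, \dots, n\} \mid \beta_J \text{ is a basis of } \Lambda_\bR \text{ and } C \subset \Cone(\beta_J) \},
$$
where $\beta_J = (\beta_j)_{j \in J}$. The complements of the sets $J \in \scJ_C$ form a triangulation of $P$, and
\begin{equation} \label{eq:nu}
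 \nu = \sum_{J \in \scJ_C} |\det \beta_J|
\end{equation}
is the normalized volume of $P$. We use only this description of $\nu$.

For $\lambda \in \Lambda_\bR^\vee$, put
$$
 \eta(\lambda) = \sum_i \max \{ 0, \la \lambda, \beta_i \ra \} = \frac12 \sum_i |\la \lambda, \beta_i \ra|,
 \qquad
 h(\lambda) = \la \lambda, B \ra + \frac{\eta(\lambda)}{2}.
$$
The function $h$ is the support function of $\nabla_B$. A \emph{wall normal} is a primitive cocharacter $\lambda$ whose kernel is a flat. We call $B$ \emph{generic} if $h(\lambda) \notin \bZ$ for every wall normal $\lambda$. In this case
$$
 I_\lambda = \bZ \cap [-h(-\lambda), h(\lambda)]
$$
consists of $\eta(\lambda)$ consecutive integers. The set $\nabla_B \cap \Lambda$ lies in the interior of $\nabla_B$, and is cut out by the conditions $\la \lambda, \chi \ra \in I_\lambda$.

Let $W$ be a wall between chambers $C$ and $C'$, with wall normal $\lambda$. An equivariant complex on $V_W^\sst$ \emph{obeys the grade restriction rule} if the cohomology of its derived fiber at each $\lambda$-fixed point has $\lambda$-weights in $I_\lambda$.

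\begin{theorem}[\cite{HL, BFK, CIJS}] \label{th:window}
The restriction functors from the full subcategory of $D^b([V_W^\sst/T])$ of objects obeying the rule to $D^b(X_C)$ and to $D^b(X_{C'})$ are equivalences. The same holds with $T$ replaced by $G$.
\end{theorem}

We write the resulting equivalence from $C$ to $C'$ as $\Phi_W$ in both cases. It commutes with the functor forgetting the $G$-action.

\section{Wall-crossing on fixed points} \label{sc:fixed}

Let $u_1, \dots, u_n$ be the coordinates of $G$. A coset $\bT \subset G$ of $T$ is \emph{very general} if no non-trivial Laurent monomial in the $u_i$ is identically one on $\bT$. Fix such a coset. If the functions $u_j$ for $j \in J$ take the value one at a common point of $\bT$, then $\beta_J$ is linearly independent.

A \emph{stratum} is a connected component $Y$ of $\{ u_j = 1 \text{ for all } j \in J \} \subset \bT$ for some set $J = J(Y)$. It is a coset of a subtorus of dimension $r - |J|$. Let $\Fix$ be the set of zero-dimensional strata, and put
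$$
 \Fix_C = \{ p \in \Fix \mid J(p) \in \scJ_C \}.
$$
One has $|\Fix_C| = \nu$ by \eqref{eq:nu}. An element $p \in \Fix_C$ fixes the connected set $\bC^{J(p)} \cap V_C^\sst$ pointwise. Its supertrace on the derived fiber at any point of this set defines a map
$$
 \ev_C : K_G(V_C^\sst) \to \bC^{\Fix_C}.
$$

\begin{lemma} \label{lm:ev}
The group $K_G(V_C^\sst)$ is generated by line bundles. The image of $\ev_C$ spans $\bC^{\Fix_C}$, and a class killed by $\ev_C$ for every very general $\bT$ is zero.
\end{lemma}

\begin{proof}
The unstable locus is the union of the subspaces $\{ x_i = 0 \text{ for } i \in I \}$, where $I$ meets every $J \in \scJ_C$. The localization sequence shows that $K_G(V_C^\sst)$ is the quotient of $\bZ[u_1^{\pm 1}, \dots, u_n^{\pm 1}]$ by the products $\prod_{i \in I}(1 - u_i)$. They generate the ideal $\bigcap_{J \in \scJ_C} (1 - u_j \mid j \in J)$. Hence a class is determined by its restrictions, as a function, to the subgroups $\{ u_j = 1 \text{ for } j \in J \}$. These are finite covers of $G/T$, so that points in very general cosets are dense in them. Finally, $\ev_C$ is the evaluation of Laurent polynomials on a finite set, and its image spans.
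\end{proof}

Let $\ell$ be a one-dimensional stratum. It is an orbit of a wall normal $\lambda$. The set $\ell \cap \Fix$ is the disjoint union of
$$
 \ell^\pm = \{ p \in \ell \mid u_j(p) = 1 \text{ for some } j \text{ with } \pm \la \lambda, \beta_j \ra > 0 \},
$$
each of which has $\eta(\lambda)$ elements. Let $\scP(\ell)$ be the space of regular functions on $\ell$ spanned by those of $\lambda$-weight in $I_\lambda$. The Vandermonde determinant shows that both evaluation maps in
\begin{equation} \label{eq:interpolation}
 \bC^{\ell^+} \longleftarrow \scP(\ell) \longrightarrow \bC^{\ell^-}
\end{equation}
are isomorphisms.

Let $W$ be a wall between $C$ and $C'$, whose normal $\lambda$ is positive on $C$. We say that $\ell$ \emph{belongs to} $W$ if $W \subset \Cone(\beta_{J(\ell)})$. The elements of $\scJ_C \setminus \scJ_{C'}$ are exactly the sets $K \cup \{ j \}$ with $|K| = r-1$, $W \subset \Cone(\beta_K)$ and $\la \lambda, \beta_j \ra > 0$. It follows that
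$$
 \Fix_C \setminus \Fix_{C'} = \bigsqcup_\ell \ell^+, \qquad
 \Fix_{C'} \setminus \Fix_C = \bigsqcup_\ell \ell^-,
$$
where $\ell$ runs over the strata belonging to $W$. Define an isomorphism
$$
 \varphi_W : \bC^{\Fix_C} \to \bC^{\Fix_{C'}}
$$
as the identity on $\Fix_C \cap \Fix_{C'}$ and by \eqref{eq:interpolation} on each $\ell^+$.

\begin{lemma} \label{lm:intertwine}
One has $\ev_{C'} \circ \Phi_W = \varphi_W \circ \ev_C$.
\end{lemma}

\begin{proof}
Let $E$ be a $G$-equivariant complex on $V_W^\sst$ obeying the rule. Its two restrictions have the same values on $\Fix_C \cap \Fix_{C'}$. If $\ell$ belongs to $W$, then a point $x \in (\bCx)^{J(\ell)}$ lies in $V_W^\sst$ and is fixed by every element of $\ell$. The supertrace on the fiber of $E$ at $x$ is an element of $\scP(\ell)$. Its value at $p \in \ell^\pm$ is the value of the corresponding restriction of $E$ at $p$, since the supertrace of $p$ is constant on the connected set $\bC^{J(p)} \cap V_W^\sst$, which contains $x$.
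\end{proof}

A \emph{flat family} is a collection of functions $f_C \in \bC^{\Fix_C}$ such that $\varphi_W(f_C) = f_{C'}$ for every wall. It is determined by any one of its members.

\begin{lemma} \label{lm:flat}
Flat families are in linear bijection with collections of functions $f_\ell \in \scP(\ell)$, indexed by all one-dimensional strata, which agree at common points.
\end{lemma}

\begin{proof}
Any two chambers in $\Cone(\beta_{J(p)})$ are joined by a path of chambers in this cone. Hence $f_C(p)$ does not depend on $C$, and a flat family is a function on $\Fix$. Every $\ell$ belongs to some wall, so that the restriction of this function to $\ell^+ \cup \ell^-$ comes from a unique element of $\scP(\ell)$. The converse is clear from the definition of $\varphi_W$.
\end{proof}

\section{Extension from the one-skeleton} \label{sc:extension}

Identify $\bT$ with $T$ by choosing a base point, and let $\scP$ be the space of functions spanned by the characters $\chi \in \nabla_B \cap \Lambda$. An element of $\scP$ restricts to a flat family.

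\begin{proposition} \label{pr:extension}
Every flat family is the restriction of a unique element of $\scP$.
\end{proposition}

We use the toric form of the Kawamata--Viehweg vanishing theorem:

\begin{theorem}[{\cite[Theorem 9.3.5]{CLS}}] \label{th:vanishing}
Let $A$ be a nef and big torus-invariant $\bQ$-divisor on a smooth projective toric variety $S$. Then $H^i(S, \scO(-\lceil A \rceil)) = 0$ for $i < \dim S$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:extension}]
We may assume that $B$ is rational. Take a smooth projective toric compactification $S$ of $\bT$ whose fan refines the arrangement of the hyperplanes $\beta_i^\bot$. Write $n_\rho$ and $D_\rho$ for the primitive generator and the divisor of a ray $\rho$, and put
$$
 \scL = \scO_S \Bigl( \sum_\rho \lfloor h(-n_\rho) \rfloor D_\rho \Bigr).
$$
Then one has $H^0(S, \scL) = \scP$.

Each $u_i$ extends to a morphism $S \to \bP^1$. Let $Z_i$ be its fiber over $1$. Suppose that a point in the orbit of a cone $\sigma$ lies on $Z_j$ for all $j \in J$. Then $\sigma \subset \beta_J^\bot$, and $\beta_J$ is linearly independent since $\bT$ is very general. The affine chart of $\sigma$ is the product of an affine space and a torus, and the $u_j$ are constant multiples of independent characters of the second factor. Hence $\sum_i Z_i$ is a simple normal crossing divisor, whose closed strata are the closures $\overline{Y}$ of our strata. Moreover, $\overline{Y}$ is the smooth projective toric variety whose fan consists of the cones in $\beta_{J(Y)}^\bot$, and $\scL|_{\overline{Y}}$ is given by the same formula as $\scL$. In particular, one has $H^0(\overline{\ell}, \scL) = \scP(\ell)$ for a one-dimensional stratum $\ell$.

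Let $Z_Y \subset \overline{Y}$ be the union of the closed strata of codimension one. It is the sum of the divisors $Z_i|_{\overline{Y}}$ such that $u_i$ is not constant on $Y$. Each of them is linearly equivalent to the polar divisor of $u_i$, so that $Z_Y \sim \sum_\rho \eta(n_\rho) D_\rho$. This gives
$$
 \scL|_{\overline{Y}}(-Z_Y) \cong \scO_{\overline{Y}}(-\lceil A \rceil), \qquad
 A = \sum_\rho \Bigl( \la n_\rho, B \ra + \frac{\eta(n_\rho)}{2} \Bigr) D_\rho .
$$
The divisor $A$ is nef and big, since it is defined by the support function of the projection of the zonotope $-\nabla_B$. If $\dim Y \ge 2$, then Theorem \ref{th:vanishing} shows that the restriction
\begin{equation} \label{eq:hartogs}
 H^0(\overline{Y}, \scL) \to H^0(Z_Y, \scL)
\end{equation}
is an isomorphism.

By Lemma \ref{lm:flat}, a flat family is a compatible collection of sections of $\scL$ on the closed strata of dimension at most one. Assume that it has been extended to the closed strata of dimension at most $k \ge 1$, and let $\dim Y = k+1$. The sections on the components of $Z_Y$ agree on their intersections. They glue to a section on $Z_Y$ since $Z_Y$ has simple normal crossings, and this extends uniquely to $\overline{Y}$ by \eqref{eq:hartogs}. The induction ends with $\overline{Y} = S$.
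\end{proof}

\begin{corollary} \label{cr:KN}
The evaluation $\scP \to \bC^{\Fix_C}$ is injective, and its image is the subspace fixed by the composites of the maps $\varphi_W$ along all closed paths starting at $C$. In particular, one has $|\nabla_B \cap \Lambda| \le \nu$, and \textup{(\textbf{K})} is equivalent to \textup{(\textbf{N})}.
\end{corollary}

\begin{proof}
The first statement is a reformulation of Proposition \ref{pr:extension}. It shows that (\textbf{N}) holds if and only if all the composites are trivial. Since (\textbf{N}) does not involve $\bT$, this is equivalent to (\textbf{K}) by Lemmas \ref{lm:ev} and \ref{lm:intertwine}.
\end{proof}

\section{Reduction to rank two} \label{sc:reduction}

Let $Y$ be a stratum of positive dimension, and $F$ be the flat spanned by $\beta_{J(Y)}$. The $B$-field $\pi_F(B)$ is generic for $V/F$, since a wall normal of $V/F$ is a wall normal of $V$ with the same value of $h$.

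The functions $u_i$ with $\beta_i \notin F$ identify $Y$ with a very general coset for $V/F$. Indeed, if a non-trivial monomial in them were identically one on $Y$, then the product of its power with a monomial in the $u_j$ for $j \in J(Y)$ would be identically one on $\bT$.

Let $\theta_0$ be in the relative interior of $\Cone(\beta_{J(Y)})$. If $J \supset J(Y)$ is such that $\beta_J$ is linearly independent, and $\theta$ is close to $\theta_0$, then
\begin{equation} \label{eq:local}
 \theta \in \Cone(\beta_J) \iff \pi_F(\theta) \in \Cone \bigl( \pi_F(\beta_{J \setminus J(Y)}) \bigr).
\end{equation}
In particular, for a chamber $C$ whose closure contains $\theta_0$, the set $\Fix_C \cap Y$ is the set of fixed points for a chamber of $V/F$.

\begin{lemma} \label{lm:quotient}
If $(V, B)$ satisfies \textup{(\textbf{N})}, then so does $(V/F, \pi_F(B))$ for every flat $F \ne \Lambda_\bR$.
\end{lemma}

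\begin{proof}
Choose $Y$ and $C$ as above. The space $\scP$ surjects onto $\bC^{\Fix_C \cap Y}$ by Corollary \ref{cr:KN}, and its restriction to $Y$ is spanned by characters in $\pi_F(\nabla_B)$. Hence this zonotope contains at least $|\Fix_C \cap Y|$ lattice points. The opposite inequality is Corollary \ref{cr:KN} for $V/F$.
\end{proof}

\begin{proposition} \label{pr:NR}
The conditions \textup{(\textbf{N})} and \textup{(\textbf{R})} are equivalent.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{lm:quotient}. Assume (\textbf{R}). By general position, it suffices to show that the composite of the maps $\varphi_W$ is trivial along a small loop around a general point $\theta_0$ of a cone of codimension two.

Consider the strata $Y$ such that $\theta_0$ is in the relative interior of $\Cone(\beta_{J(Y)})$. They have dimension at most two. If $C$ is a chamber on the loop, then each $p \in \Fix_C$ lies on exactly one of them, which is read off from the expansion of $\theta_0$ in the basis $\beta_{J(p)}$. The same holds for each one-dimensional stratum belonging to a wall on the loop. Hence the maps $\varphi_W$ preserve the decomposition
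$$
 \bC^{\Fix_C} = \bigoplus_Y \bC^{\Fix_C \cap Y}.
$$
They act trivially on the summands with $\dim Y = 0$. By \eqref{eq:local}, the composite acts on any other summand as the composite for $V/F$ along a closed path of chambers, where $F$ is spanned by $\beta_{J(Y)}$. This is trivial if $\dim Y = 1$, since there is only one wall. It is trivial if $\dim Y = 2$ by (\textbf{R}) and Corollary \ref{cr:KN}.
\end{proof}

\section{The closed coamoeba} \label{sc:coamoeba}

For $y \in \Lambda_\bC^\vee$, we write $y_i = \la y, \beta_i \ra$. The following is a closed version of the Horn--Kapranov parametrization \cite{GKZ}; compare also \cite{NS}.

\begin{lemma} \label{lm:horn}
The set $\scA(V)$ consists of the classes of $\frac{1}{2\pi} \sum_i \phi_i \beta_i$, where $\phi \in \bR^n$ is such that some non-zero $y \in \Lambda_\bC^\vee$ satisfies $y_i \in \bR_{\ge 0} \, e^{\sqrt{-1} \phi_i}$ for all $i$.
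\end{lemma}

\begin{proof}
The set in question is closed, since one may take $y$ on a sphere. If $x$ is a critical point of $\sum_{v_i \in Q} a_i x^{v_i}$, then the numbers $a_i x^{v_i}$ for $v_i \in Q$, extended by zero, form a relation $y$. Taking $\phi_i = \arg(a_i x^{v_i})$ for all $i$, one sees that the set contains $\Arg(\Delta)$.

Conversely, let $(y, \phi)$ be given. Let $Q$ be the smallest face containing the $v_i$ with $y_i \ne 0$, and put $I = \{ i \mid v_i \in Q, \ y_i = 0 \}$. Let $F$ be the span of the $\beta_i$ with $v_i \notin Q$, so that the relations supported on $Q$ are the elements of $F^\bot_\bC$. The barycenter of the $v_i$ with $y_i \ne 0$ lies in the relative interior of $Q$. Hence there is a real relation supported on $Q$ which is positive on $I$. At this relation $y'$, the logarithmic differential
$$
 \dot{y} \mapsto \sum_{i \in I} \frac{\dot{y}_i}{y'_i} \, \pi_F(\beta_i)
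$$
of the rational map $y' \mapsto \sum_{i \in I} \pi_F(\beta_i) \otimes y'_i$ is given by a positive semidefinite form, and its image is the span of $\pi_F(\beta_I)$. The rational map is therefore dominant onto the subtorus generated by $\pi_F(\beta_I)$. It follows that there is $y' \in F^\bot_\bC$, non-zero on $I$, such that $\sum_{i \in I} \arg(y'_i) \beta_i$ is arbitrarily close to $\sum_{i \in I} \phi_i \beta_i$ modulo $F + 2\pi\Lambda$.

For small $\epsilon > 0$, put $a_i = y_i + \epsilon y'_i$ if $v_i \in Q$, and choose the other $a_i \in \bCx$ arbitrarily. This gives a point of $\Delta$, with the critical point $x = 1$. The free coefficients allow us to change its argument by any element of $F$. By letting $\epsilon$ tend to zero, we approximate the given class.
\end{proof}

\begin{corollary} \label{cr:prism}
The set $\scA(V)$ is stable under $-1$. It contains $\pi_F^{-1}(\scA(V/F))$ for every flat $F \ne \Lambda_\bR$, as well as the class of every non-generic $B$.
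\end{corollary}

\begin{proof}
The first statement follows by conjugating $y$. For the second, take $y \in F_\bC^\bot$, so that $\phi_i$ is arbitrary for $\beta_i \in F$. If $y$ is a wall normal $\lambda$, then one obtains all classes with $\la \lambda, B \ra \equiv \eta(\lambda)/2$ modulo $\bZ$.
\end{proof}

\section{The rank two case} \label{sc:rank_two}

The following is essentially the theorem of Nilsson and Passare \cite{NP}. We include a proof along the lines of \cite{NP, PS}, in order to cover all configurations of parallel weights.

\begin{proposition} \label{pr:rank_two}
If $r = 2$, then \textup{(\textbf{C})} implies \textup{(\textbf{N})}.
\end{proposition}

\begin{proof}
We may discard zero weights. Choose a basis $y', y''$ of $\Lambda_\bR^\vee$ with $y''_i \ne 0$ for all $i$. Let $\varepsilon_i$ be the sign of $y''_i$, put $z_i = -y'_i/y''_i$, and number the weights so that $z_1 \ge \dots \ge z_n$. Orient $\Lambda_\bR$ so that $\varepsilon_i \varepsilon_j \det(\beta_i, \beta_j) \ge 0$ for $i < j$. Put
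$$
 p_0 = \frac12 \sum_{\varepsilon_i < 0} \beta_i = -\frac14 \sum_i \varepsilon_i \beta_i, \qquad
 p_k = p_0 + \frac12 \sum_{i \le k} \beta_i, \qquad
 q_k = p_0 + \frac12 \sum_{i \le k} \varepsilon_i \beta_i .
$$
Let $\Gamma$ be the closed polygon through the points $p_k$, and $\Gamma'$ be the path through the points $q_k$. If $\iota$ denotes the multiplication by $-1$, then $\partial \nabla_0 = \Gamma' + \iota_* \Gamma'$.

By Lemma \ref{lm:horn} for $y = y' + z y''$, the map
$$
 z \mapsto p_0 + \frac{1}{2\pi} \sum_i \arg(z - z_i) \beta_i
$$
sends the upper half plane into $\scA(V)$ modulo $\Lambda$. It extends continuously to the closed disk obtained by the real blow-up of the closed half plane at the points $z_i$ and $\infty$, and the boundary of this disk traces $\Gamma$ as a chain. Hence $\Gamma$ bounds a 2-chain $\Sigma$ whose image in $\Lambda_\bR/\Lambda$ is contained in $\scA(V)$.

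One has $q_k - p_k \in \Lambda$ and $2 p_k \in \Lambda$. On the torus $\Lambda_\bR/\Lambda$, the chain $\Gamma - \Gamma'$ is therefore the sum of closed geodesics of classes $\beta_k$ with $\varepsilon_k < 0$, each of which passes through a 2-torsion point and is reversed by $\iota$. It follows that $\nabla_0 - \Sigma - \iota_* \Sigma$ is a 2-cycle on the torus. Its degree is the signed area
$$
 \frac14 \sum_{i<j} (\varepsilon_i \varepsilon_j - 1) \det(\beta_i, \beta_j)
 = \frac12 \sum_{i<j, \ \varepsilon_i \ne \varepsilon_j} |\det(\beta_i, \beta_j)|.
$$
The right hand side is the average of \eqref{eq:nu} over the two chambers meeting the line $(y'')^\bot$, and is equal to $\nu$. If (\textbf{C}) holds, then $-B$ avoids $\Sigma$ and $\iota_* \Sigma$. The degree computed at $-B$ is $|\nabla_0 \cap (-B + \Lambda)| = |\nabla_B \cap \Lambda|$.
\end{proof}

Together with Corollary \ref{cr:prism}, this shows that (\textbf{C}) implies (\textbf{R}) in any rank.

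\section{Singular Laurent polynomials} \label{sc:singular}

In this section, we allow any $r \ge 1$ and prove the following:

\begin{proposition} \label{pr:singular}
Assume that $y \in \Lambda_\bC^\vee$ satisfies $y_i \ne 0$ for all $i$, and that $B$ is generic and congruent to $\frac{1}{2\pi} \sum_i \arg(y_i) \beta_i$ modulo $\Lambda$. Then $|\nabla_B \cap \Lambda| < \nu$.
\end{proposition}

Put $f = \sum_i y_i x^{v_i}$, which has a critical point at $x = 1$. Let $\sigma \subset N_\bR$ be the cone over $P$, and $R = \bC[\sigma \cap N]$. For $m \in M$, let $\partial_m$ be the derivation with $\partial_m x^v = \la m, v \ra x^v$. The commuting operators
$$
 D_m = \partial_m - (\partial_m f)
$$
make $R$ a module over the polynomial ring $\bC[D] = \operatorname{Sym} M_\bC$ in $d$ variables. We bound the rank of this module from both sides. The lower bound is the independence of Mellin--Barnes integrals (cf.\ \cite{Beukers, BFP}).

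\begin{lemma} \label{lm:lower}
The module $R$ contains a free submodule of rank $|\nabla_B \cap \Lambda|$.
\end{lemma}

\begin{proof}
For $\chi \in \nabla_B \cap \Lambda$, choose $\phi^\chi \in (-\pi/2, \pi/2)^n$ with $\sum_i \phi_i^\chi \beta_i = 2\pi(B - \chi)$. It differs from $(\arg y_i)_i$ by an element of $M_\bR + 2\pi\bZ^n$. Hence there is a point $x_\chi$ in the compact torus of $M \otimes \bCx$ such that $y_i x_\chi^{v_i} = |y_i| e^{\sqrt{-1} \phi_i^\chi}$. For $c$ in the interior of $\sigma$, define a functional on $R$ by
$$
 I_{\chi, c}(g) = \int_{M_\bR} (g e^{-f})(x_\chi e^{w}) \, e^{\la w, c \ra} \, dw .
$$
Any point in the interior of $\sigma$ can be written as $\sum_i \gamma_i v_i$ with all $\gamma_i > 0$. For a monomial $g$, the integrand is thus a constant multiple of the restriction to $M_\bR \subset \bR^n$ of the Schwartz function
$$
 \psi_{\chi, \gamma}(s) = \prod_i \exp \bigl( \gamma_i s_i - |y_i| e^{\sqrt{-1} \phi_i^\chi} e^{s_i} \bigr).
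$$
The integral converges and is continuous in $c$, and integration by parts gives
\begin{equation} \label{eq:parts}
 I_{\chi, c}(D_m g) = -\la m, c \ra I_{\chi, c}(g).
\end{equation}

We claim that the functionals $I_{\chi, c}$ are linearly independent for fixed $c = \sum_i \gamma_i v_i$. Consider the real analytic functions
$$
 \Psi_\chi(s) = \int_{M_\bR} \psi_{\chi, \gamma}(s + w) \, dw
$$
on $\bR^n$. Each Taylor coefficient of $\Psi_\chi$ at the origin is the value of $I_{\chi, c}$ on a polynomial in the $y_i x^{v_i}$ which does not depend on $\chi$. A linear relation among the $I_{\chi, c}$ therefore holds among the $\Psi_\chi$. These are integrable functions on $\bR^n/M_\bR = \Lambda_\bR$, whose Fourier transforms at $\xi \in \Lambda_\bR^\vee$ are
$$
 e^{-\sqrt{-1} \sum_i \gamma_i \phi_i^\chi} \, e^{2\pi \la \xi, B - \chi \ra}
 \prod_i \Gamma(\gamma_i + \sqrt{-1} \xi_i) \, |y_i|^{-\gamma_i - \sqrt{-1} \xi_i},
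$$
where $\xi_i = \la \xi, \beta_i \ra$. The last product is nowhere zero and independent of $\chi$, and the claim follows.

Choose $g_\kappa \in R$, indexed by $\kappa \in \nabla_B \cap \Lambda$, such that the matrix $(I_{\chi, c}(g_\kappa))$ is invertible for all $c$ in a non-empty open set. If $\sum_\kappa b_\kappa(D) g_\kappa = 0$ for polynomials $b_\kappa$, then \eqref{eq:parts} gives $b_\kappa(-c) = 0$ on this set, so that $b_\kappa = 0$.
\end{proof}

\begin{lemma} \label{lm:upper}
The module $R$ contains no free submodule of rank $\nu$.
\end{lemma}

\begin{proof}
Choose coordinates $x = (x', t)$ such that the degree in $t$ is the pairing with $(1, \dots, 1) \in M$. Then $f = t \, q(x')$, where $q$ vanishes to order at least two at $x' = 1$. Write $\ord$ for the order of vanishing at this point, and put
$$
 R^{(k)} = \Bigl\{ \sum_{i=0}^k t^i g_i(x') \in R \ \Big| \ \ord g_i \ge 2i - k \text{ for all } i \Bigr\}.
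$$
This is an increasing exhaustive filtration. The derivation $\partial_m$ preserves $i$ and lowers the order by at most one. The multiplication by $\partial_m f$ raises $i$ by one and the order by at least one. Hence one has $D_m R^{(k)} \subset R^{(k+1)}$.

The elements of $R$ of degree at most $k$ in $t$ form a space of dimension $\nu k^d/d! + O(k^{d-1})$. There is $0 < \epsilon < 1/2$ such that $iP$ contains a lattice cube of side $\lfloor \epsilon k \rfloor$ whenever $k$ is large and $3k/4 \le i \le k$. The monomials in this cube span all jets of order less than $\lfloor \epsilon k \rfloor$ at $x' = 1$. Since $2i - k \ge k/2$, the definition of $R^{(k)}$ imposes at least a fixed positive multiple of $k^{d-1}$ independent conditions on each such $g_i$. This gives
$$
 \dim R^{(k)} \le \Bigl( \frac{\nu}{d!} - \delta \Bigr) k^d + O(k^{d-1})
$$
for some $\delta > 0$. On the other hand, free generators of a submodule of rank $\nu$ would lie in some $R^{(k_0)}$, and force $\dim R^{(k + k_0)} \ge \nu \binom{k+d}{d}$ for all $k$.
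\end{proof}

Proposition \ref{pr:singular} follows from Lemmas \ref{lm:lower} and \ref{lm:upper}.

\begin{proof}[Proof of Theorem \ref{th:main}]
In view of Corollary \ref{cr:KN}, Proposition \ref{pr:NR} and Section \ref{sc:rank_two}, it remains to show that (\textbf{N}) implies (\textbf{C}). Suppose that the class of $B$ is given by $(y, \phi)$ as in Lemma \ref{lm:horn}. Let $F$ be the flat spanned by the weights with $y_i = 0$. Then $y$ satisfies the assumption of Proposition \ref{pr:singular} for $(V/F, \pi_F(B))$, so that (\textbf{N}) fails for this pair. It fails for $(V, B)$ by Lemma \ref{lm:quotient}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:coamoeba}]
The description of the complement follows from Theorem \ref{th:main} and Corollary \ref{cr:prism}. The non-generic classes form a finite arrangement of translated subtori, and $|\nabla_B \cap \Lambda|$ is constant on each of its regions, so that $\scA(V)$ is a finite union of polytopes. The two sides of the last formula have the same generic points by (\textbf{C}) $\Leftrightarrow$ (\textbf{R}) for $V$ and (\textbf{C}) $\Leftrightarrow$ (\textbf{N}) for $V/F$. A non-generic $B$ has a non-generic image for some flat of codimension two, and belongs to both sides.
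\end{proof}

\section{Global windows} \label{sc:global}

\begin{lemma} \label{lm:global}
If $B$ admits a global window, then \textup{(\textbf{K})} holds.
\end{lemma}

\begin{proof}
Let $C$ be the chamber in the definition of a global window, and $\Phi$ be the composite of the window equivalences along a closed path starting at $C$. The open set $U = (\bCx)^n$ is semistable for every stability parameter, and each $\Phi_W$ commutes with the restriction to $U$. This gives an isomorphism
$$
 \alpha_E : \Phi(E)|_U \to E|_U,
$$
which is natural in $E$, and is $G$-equivariant if $E$ is. If $E$ is the restriction of an object $\widetilde{E}$ of $D^b([V/T])$ obeying all the rules, then $\widetilde{E}$ serves as the lift at every step of the path, so that $\alpha_E$ extends to an isomorphism on $X_C$. By assumption, this applies to every $E$.

Let $E$ be a $G$-equivariant line bundle. Then $\Phi(E)$ is also a $G$-equivariant line bundle, and the extension of $\alpha_E$ is $G$-equivariant since $U$ is dense. Hence $\Phi$ acts trivially on $K_G(V_C^\sst)$ by Lemma \ref{lm:ev}. Closed paths starting at other chambers are conjugate to those starting at $C$.
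\end{proof}

\begin{lemma} \label{lm:balanced}
If \textup{(\textbf{N})} holds for every generic $B$, then $V$ is quasi-symmetric.
\end{lemma}

\begin{proof}
First assume $r = 2$. Let $e$ be a primitive vector on a line containing a non-zero weight, and $\lambda$ be a wall normal vanishing on $e$. Let $m_\pm$ be the sum of the lattice lengths of the weights on the ray $\pm \bR_{\ge 0} e$. Suppose $m_+ > m_-$. The edge of the zonotope on which $\lambda$ is maximal has lattice length $(m_+ + m_-)/2 < m_+$. Choose $B_0$ so that this edge of $\nabla_{B_0}$ lies on the line $\lambda = 0$, strictly between $0$ and $m_+ e$. Take a generic $B$ close to $B_0$ with $\la \lambda, B \ra > \la \lambda, B_0 \ra$. Then $0 \in I_\lambda$, and $\nabla_B$ has at most $m_+ - 1$ lattice points on the line $\lambda = 0$.

There are $m_+$ strata $\ell$ belonging to the wall $\bR_{\ge 0} e$. Corollary \ref{cr:KN} for an adjacent chamber and \eqref{eq:interpolation} show that $\scP \to \bigoplus_\ell \scP(\ell)$ is surjective. The part of $\lambda$-weight zero has dimension at most $m_+ - 1$ on the left and $m_+$ on the right, which is a contradiction. Hence $m_+ = m_-$.

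Now let $r$ be arbitrary, and write $s(F)$ for the sum of the weights in a flat $F$. By Lemma \ref{lm:quotient} and the rank two case, $V/F$ is quasi-symmetric for every flat $F$ of codimension two. This means that $s(H) \in F$ for every flat $H \supset F$ of codimension one. For a fixed $H$, the intersection of such $F$ is zero, so that $s(H) = 0$.

We finish by descending induction on the dimension. Let $F$ be a flat of codimension at least two, and $F_1, \dots, F_k$ be the flats of dimension $\dim F + 1$ containing $F$. Then $k \ge 2$ and
$$
 0 = \sum_i \beta_i = s(F) + \sum_{j=1}^k \bigl( s(F_j) - s(F) \bigr) = (1 - k) \, s(F).
$$
Thus $s$ vanishes on all flats, and in particular on lines.
\end{proof}

The remaining direction of Corollary \ref{cr:window} is the magic window theorem:

\begin{theorem}[Halpern-Leistner and Sam \cite{HLS}] \label{th:HLS}
Assume that $V$ is quasi-symmetric and $B$ is generic. Then the restriction from the subcategory of $D^b([V/T])$ generated by the line bundles with weights in $\nabla_B$ to $D^b(X_C)$ is an equivalence for every chamber $C$.
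\end{theorem}

Objects of this subcategory obey the rule at every wall, so that Corollary \ref{cr:window} follows from Lemmas \ref{lm:global} and \ref{lm:balanced} together with Theorems \ref{th:main} and \ref{th:HLS}.

Finally, we give representations for which no choice of the $B$-field helps. Let $e_1, \dots, e_r$ be a basis of $\Lambda$, and let $V$ have the weights $e_1, \dots, e_r$ and $-e_1 - \dots - e_r$, each with multiplicity $m$. The affine quotient is the cone over the Segre embedding of $(\bP^{m-1})^{r+1}$.

\begin{proposition}
If $r \ge 2$ and $m \ge 2$, then no generic $B$ admits a global window, and $\scA(V)$ is the whole torus.
\end{proposition}

\begin{proof}
One has $\nu = m^r$ by \eqref{eq:nu}. The cocharacters $e_1^*, \dots, e_r^*$ and $e_1^* - e_2^*$ are wall normals with $\eta = m$. The first $r$ of them confine $\nabla_B \cap \Lambda$ to a box with $m^r$ points. The last one takes $2m - 1$ values on this box, and at most $m$ values on $\nabla_B \cap \Lambda$. Hence (\textbf{N}) fails for every generic $B$, and Corollaries \ref{cr:window} and \ref{cr:coamoeba} apply.
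\end{proof}

\end{document}
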